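\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}{Claim}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newtheorem{Proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Zigzag colorings and the hierarchy of $r$-large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S\subset\N$ is $r$-large if every $r$-coloring of $\N$ has arbitrarily long monochromatic arithmetic progressions with common difference in $S$. For every $r\ge2$, we construct a set that is $r$-large but not $(r+1)$-large; previously, such a set was known only for $r=2$. Moreover, every finite partition of our set has an $r$-large part, which is new already for two colors.
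\end{abstract}

\section{Introduction}

A set $S$ of positive integers is called {\it $r$-large} if every $r$-coloring of $\N$ has arbitrarily long monochromatic arithmetic progressions whose common differences belong to $S$. It is called {\it large} if it is $r$-large for all $r$. In this language, van der Waerden's theorem says that $\N$ is large. By a theorem of Bergelson and Leibman \cite{BL}, so is the set of squares. In dynamics, large sets are known as sets of topological multiple recurrence, see \cite{HKM}.

These notions go back to Brown, Graham, and Landman \cite{BGL}. The two-color case of van der Waerden's theorem easily implies the general one, and they conjectured that the number of colors is just as irrelevant for restricted differences, i.e., that every $2$-large set is large. Robertson \cite{Rob} surveys the attempts to prove this. Host, Kra, and Maass \cite{HKM} and Farhangi and Grytczuk \cite{FG} showed that a $2$-large set meets every one-dimensional Bohr neighborhood of zero. This was extended to all Bohr neighborhoods by Alweiss \cite{Alw2} and to nil-Bohr neighborhoods by Alweiss and Farhangi \cite{AF}.

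The last paper also disproves the conjecture: it contains a set that is $2$-large but not $3$-large. The proof rests on the fact that a piecewise syndetic set meeting all nil-Bohr neighborhoods is $2$-large. As the counterexample itself shows, this criterion fails for three colors. To our knowledge, no $3$-large set has been shown not to be large, so the question behind the conjecture has remained open.

\begin{Problem}\label{prob1}
Is there an $r$ such that every $r$-large set is large? More precisely, for which $r$ is every $r$-large set also $(r+1)$-large?
\end{Problem}

There is a second way in which the conjecture might survive\footnote{The search for a repaired conjecture was started in \cite{AF}, following a suggestion of Peres.}. Taking products of colorings shows that every finite partition of a large set has a large part. In contrast, the set from \cite{AF} is a union of two sets neither of which is $2$-large.

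\begin{Problem}\label{prob2}
Suppose that every finite partition of $S$ has a $2$-large part. Must $S$ be large?
\end{Problem}

Our main result settles both problems.

\begin{Theorem}\label{th_main}
For every $r\ge2$, there are a set $S\subset\N$ and an integer $k_0$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Some $(r+1)$-coloring of $\N$ has no monochromatic $k_0$-term arithmetic progression with difference in $S$.
\item[\rm(ii)] For every $k$ and every finite family of $r$-colorings of $\N$, there is a single $d\in S$ such that each coloring in the family has a monochromatic $k$-term arithmetic progression with difference $d$.
\end{enumerate}
\end{Theorem}

Thus no two levels of the hierarchy coincide.

\begin{Corollary}\label{cor1}
For every $r\ge2$, there is a set that is $r$-large but not $(r+1)$-large.
\end{Corollary}

Moreover, the answer to Problem~\ref{prob2} stays negative if $2$ is replaced with any other number of colors.

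\begin{Corollary}\label{cor2}
For every $r\ge2$, there is a set that is not $(r+1)$-large, although each of its finite partitions has an $r$-large part.
\end{Corollary}

The coloring in (i) adapts an idea that Kirova and Sagdeev \cite{KS} used to avoid long unit progressions in the maximum norm. They cut the space into layers by translates of a hypersurface that zigzags at geometrically separated scales, and color the layers periodically. Each scale obstructs its own kind of progression. (Colorings by spherical layers appear already in \cite{EGMRSS}.) We also color periodically the layers of a function built from zigzags at separated scales. Here there is one zigzag for each nonzero binary digit of a number between $\frac1{r+1}$ and $\frac1r$, and the separation lets us find a place on a given progression where all of them act together. The way we put the zigzags on $\Z$, by summing over infinitely many rapidly decreasing frequencies, is due to Alweiss \cite{Alw1}, see also Green \cite{Green}. So is the use of differences having a distinguished coordinate and many coordinates with a small sum of squares.

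Part (ii) needs other tools. We turn a coloring of $\Z$ into a coloring of a rational vector space, where Kneser's inequality shows that no color class can do better than a periodic union of layers of the same density. Sumset estimates play a similar role in the work of Schoen and Tacza{\l}a \cite{ST} on the degree of regularity of linear equations.

\vspace{3mm}

Section~\ref{sec_prel} develops the tools for (ii). In Section~\ref{sec_main} we define the set $S$ and the zigzag coloring, and prove Theorem~\ref{th_main}. The corollaries are deduced in Section~\ref{sec_cor}, and Section~\ref{sec_concl} lists some open questions.

\section{Preliminaries}\label{sec_prel}

Throughout, $\|x\|$ is the distance from a real $x$ to the nearest integer. A function $u$ has {\it antiperiod} $h$ if $u(y+h)=-u(y)$ for all $y$.

\subsection{Sumsets in rational vector spaces}

Let $V$ be a finite-dimensional vector space over $\Q$, regarded as a discrete group. The finitely additive translation-invariant probability measures on all subsets of $V$ form a nonempty compact convex set. We call its extreme points {\it ergodic densities}; they correspond to the ergodic invariant measures on the Stone--\v{C}ech compactification $\beta V$. If $\mu$ is an ergodic density, then so is $A\mapsto\mu(2\cdot A)$, where $2\cdot A=\{2a:a\in A\}$.

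We need a form of Kneser's inequality \cite{Kn}. Results of this type are known, see \cite{BF}; we include a proof based on Dyson's transform.

\begin{Lemma}\label{lem_kneser}
If $\mu$ is an ergodic density and $A,B\subset V$ are nonempty, then $\mu(A+B)\ge\min\{1,\mu(A)+\mu(B)\}$.
\end{Lemma}

\begin{proof}
We may assume that $\mu(A),\mu(B)>0$ and that $\mu(A+B)\le1-2\gamma$ for some $\gamma>0$. Put $\psi(v)=\mu(B\cap(A-v))/\mu(B)$. We claim that $0<\psi(v)<1-\gamma$ for some $v\in V$.

Otherwise, $\psi$ takes values in $C=\{0\}\cup[1-\gamma,1]$. By the spectral theorem, $\psi$ is the Fourier transform of a complex measure on the dual group of $V$. Its atomic and continuous parts give a decomposition $\psi=\psi_0+\psi_1$. Here $\psi_0$ is uniformly almost periodic and has mean $\mu(A)$ by ergodicity, while $|\psi_1|$ has mean zero by Wiener's lemma. The distance from $\psi_0(v)$ to $C$ is a nonnegative almost periodic function bounded by $|\psi_1|$, so it vanishes identically. Since $V$ is divisible, its Bohr compactification is connected. Hence either $\psi_0=0$ everywhere or $\psi_0\ge1-\gamma$ everywhere. Both options contradict $0<\mu(A)\le1-2\gamma$.

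Take such a $v$ and replace $(A,B)$ with $(A\cup(B+v),\,B\cap(A-v))$. The sumset does not grow, the sum of the two densities is unchanged, and the second density is multiplied by a positive factor less than $1-\gamma$. Repeating this with the same $\gamma$, we obtain sets whose densities tend to $\mu(A)+\mu(B)$, each having a translate inside the original sumset.
\end{proof}

Averaging two sets doubles the density, while intersecting them at worst doubles the density of the complement. The next lemma combines these operations according to the digits of a binary fraction.

\begin{Lemma}\label{lem_tree}
Let $\varepsilon_1,\dots,\varepsilon_s\in\{0,1\}$, $Q=2^s$, and let $\mu$ be an ergodic density on $V$. Suppose that sets $A_y\subset V$, $y\in\Z/Q\Z$, satisfy $\mu(A_y)>\sum_{j=1}^s\varepsilon_j2^{-j}$. Then there is a function $u:\Z/Q\Z\to V$ such that $u(y)\in A_y$ for all $y$ and
\[
u=u_0+\sum_{j:\,\varepsilon_j=0}u_j,
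\]
where $u_0$ is constant and $u_j$ has antiperiod $Q/2^j$.
\end{Lemma}

\begin{proof}
We use induction on $s$. For $s=0$, the only set is nonempty. Let $s\ge1$, and for a residue $y$ modulo $Q/2$, let $y',y''$ be its two lifts modulo $Q$.

If $\varepsilon_1=1$, the sets $A_{y'}\cap A_{y''}$ have density greater than $\sum_{j\ge2}\varepsilon_j2^{1-j}$. The induction hypothesis for these sets and the digits $\varepsilon_2,\dots,\varepsilon_s$ gives the required function.

If $\varepsilon_1=0$, Lemma~\ref{lem_kneser} shows that the sets $\frac12\cdot(A_{y'}+A_{y''})$ satisfy the same bound with respect to $A\mapsto\mu(2\cdot A)$. Let $u'$ be given by the induction hypothesis, and choose $u(y')\in A_{y'}$ and $u(y'')\in A_{y''}$ with average $u'(y)$. Then $u-u'$ has antiperiod $Q/2$.
\end{proof}

\subsection{Lines in a group ring}\label{sec_ring}

For the rest of Section~\ref{sec_prel}, fix an integer $K\ge2$ and a function $\kappa:\Q\to[0,\infty)$ with $\kappa(t)=O(\|t\|^2)$. In particular, $\kappa$ vanishes on $\Z$. Implied constants may depend on $K$ and $\kappa$. Put $F=\{0,\dots,K\}$ and $D=K!$.

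Let $R$ be the ring of finite sums $\sum n_aX^a$ with $a\in\Q$ and $n_a\in\Z$. Let $I$ be the ideal of sums with $\sum n_a=0$, and put $\eta=X^D-1$. A bar denotes reduction modulo $\eta$, i.e., reduction of the exponents modulo $D$. For $N\in\N$, we write
\[
Y=X^{D/N},\qquad\text{so that}\qquad\eta=Y^N-1.
\]
Any given element of $I^j$ lies in $(Y-1)^j\Z[Y^{\pm1}]$ for all sufficiently divisible\footnote{That is, for all multiples of a suitable positive integer.} $N$.

A {\it line} is a function $F\to R$ of the form $y\mapsto X^{a+ty}$ with $a,t\in\Q$. Its {\it intercept} is $a$, its {\it slope} is $t$, and its {\it cost} is $\kappa(t)$. The cost of a {\it signed sum} $\pm\lambda_1\pm\dots\pm\lambda_n$ of lines is the sum of the costs of all $n$ terms. Under multiplication, the lines form a group isomorphic to $\Q^2$, so their rational powers are defined.

Let $P$ be the ring of integer combinations of lines, and let $P_0$ be the subgroup spanned by the lines with integer slopes. Let $P_1$ be the group of all functions $F\to I^K$. We write $\xi\one_y$ for the function that equals $\xi$ at $y$ and vanishes elsewhere.

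Given $y\in F$ and $b\in\Q$, let $\lambda_z$, for $z\in F\setminus\{y\}$, be the line with $\lambda_z(z)=1$ and $\lambda_z(y)=X^b$. Then
\begin{equation}\label{eq_point}
(X^b-1)^K\one_y=\prod_{z\in F\setminus\{y\}}(\lambda_z-1).
\end{equation}
The right-hand side is a signed sum of $2^K$ lines. Their slopes and intercepts lie in $\frac bD\Z$, and their slopes are at most $K|b|$ in absolute value. It follows that $P_1\subset P$. Taking $b=D$, we see that every function $F\to\eta^KR$ belongs to $P_0$. For $b=D/N$, each of the $2^K$ lines has cost $O(N^{-2})$.

\begin{Lemma}\label{lem_ring}
Let $u\in P$ and $\delta>0$.
\begin{enumerate}
\item[\rm(a)] For every $j\ge2$, the ideals $I^2$ and $I^j$ have the same image modulo $\eta$.
\item[\rm(b)] The group $P/(P_0+P_1)$ is torsion and divisible.
\item[\rm(c)] There are lines $\lambda_1,\dots,\lambda_n$ of total cost less than $\delta$ such that $u\in P_0+\Z\lambda_1+\dots+\Z\lambda_n$.
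\item[\rm(d)] If $\bar u=0$, then $u$ is a signed sum of cost less than $\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The elements $\lambda-1$, where $\lambda$ is a line, span an ideal $\m$ of $P$, and $P=\Z+\m$. Functions from $\m^j$ take values in $I^j$. The group $\m^j$ is spanned by the products $(\lambda_1-1)\cdots(\lambda_j-1)$, and modulo $\m^{j+1}$ such a product is a homomorphism in each $\lambda_i$. In particular, for $j\ge2$,
\[
(\lambda_1-1)\cdots(\lambda_j-1)\equiv\big(\lambda_1^{1/N^{j-1}}-1\big)(\lambda_2^N-1)\cdots(\lambda_j^N-1)\pmod{\m^{j+1}}.
\]
If $N$ is sufficiently divisible, the slopes and intercepts of $\lambda_2^N,\dots,\lambda_j^N$ lie in $D\Z$. Then the right-hand side vanishes modulo $\eta$, and its cost tends to zero as $N$ grows. Iterating, we get the following.
\begin{itemize}
\item[$(*)$] Modulo any given power of $\m$, each element of $\m^2$ equals a signed sum that has arbitrarily small cost and vanishes modulo $\eta$.
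\end{itemize}

Part (a) is $(*)$ applied to constant functions.

For (b), filter $P/(P_0+P_1)$ by the images of $\m,\m^2,\dots,\m^K$. The first image is the whole group, and the last one is zero. Each factor is divisible, since we can take roots of $\lambda_1$. It is torsion, since $N^j\prod(\lambda_i-1)\equiv\prod(\lambda_i^N-1)$, which lies in $P_0$ for a suitable $N$. Both properties pass to extensions.

For (c), use $\lambda-1\equiv N(\lambda^{1/N}-1)\pmod{\m^2}$ and $(*)$ to reduce to the case $u\in\m^K$. Treating the points of $F$ separately, we may assume that $u=(Y-1)^Kw\one_y$ with $w\in\Z[Y^{\pm1}]$, where $N$ is as large as we wish. Modulo $P_0$, we can replace $w$ with its remainder modulo $\eta^K$, a polynomial of degree less than $KN$. By \eqref{eq_point}, the result is an integer combination of $O(N)$ lines of cost $O(N^{-2})$ each.

For (d), note that $\bar u=0$ implies $u\in\m$. So $u\equiv\lambda-1\pmod{\m^2}$ for a line $\lambda(y)=X^{a+ty}$. The additive map $R\to\Q/D\Z$ sending $X^b$ to $b$ kills both $I^2$ and $\eta R$, and hence $a,t\in D\Z$. Thus $\lambda-1$ has cost zero and vanishes modulo $\eta$. By $(*)$, we may now assume that $u\in\m^{K+1}$.

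For sufficiently divisible $N$, each value $u(y)$ is then divisible in $\Z[Y^{\pm1}]$ by both $(Y-1)^{K+1}$ and $Y^N-1$. Hence $u(y)=(Y-1)^Kw$ with $w$ divisible by $\eta$. Modulo $\eta^K$, write $w=\sum_{0\le i<N}Y^iw_i$ with $w_i\in\eta\Z[\eta]$. For every integer $n$, however large, we have
\[
n\eta^{j+1}\equiv(X^{nD}-1)\eta^j\pmod{\eta^{j+2}}.
\]
Using this for $j=0,\dots,K-2$ in turn, we express each $w_i$ modulo $\eta^K$ as a sum of at most $2^K$ terms $\pm X^b$. By \eqref{eq_point}, the function $u(y)\one_y$ is therefore an element of $P_0$ plus a signed sum of at most $4^KN$ lines of cost $O(N^{-2})$ each. It remains to sum over $y$ and take $N$ large.
\end{proof}

The next lemma will absorb rounding errors. It is important that the lines in its conclusion all come with the plus sign. We identify $\Q[\bar Y]$ with $\Q[Y]/(Y^N-1)$, and take coefficients in the basis $1,\bar Y,\dots,\bar Y^{N-1}$.

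\begin{Lemma}\label{lem_positive}
Let $y\in F$ and $C\in\N$. Suppose that $\xi\in(\bar Y-1)^K\Z[\bar Y]$ can be written as $(\bar Y-1)^Kv$, where the coefficients of $v\in\Q[\bar Y]$ lie in $[-C,C]$. Then, modulo $\eta$, the function $\xi\one_y$ equals an element of $P_0$ plus a sum of lines of total cost $O(C/N)$.
\end{Lemma}

\begin{proof}
Write $\xi=(\bar Y-1)^K\bar w$, where $w\in\Z[Y]$ has degree less than $N$. The difference $v-\bar w$ is annihilated by $(\bar Y-1)^K$, so all its coefficients are equal. Adding the same integer to all coefficients of $w$, we may assume that they lie in $[-C-1,C+1]$.

Expand \eqref{eq_point} with $b=D/N$ as $\sum_i\pm\lambda_i$, and put $\Omega=\sum_{0\le j<DN}X^{j/N}$. The slope and intercept of $\lambda_i$ lie in $\frac1N\Z$, so $\Omega\lambda_i\equiv\Omega\pmod\eta$. Hence, modulo $\eta$, the function $\xi\one_y$ differs by a constant from
\[
\sum_i\big((C+1)\Omega\pm w\big)\lambda_i.
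\]
All coefficients here are nonnegative, so this is a sum of $O(CN)$ lines of cost $O(N^{-2})$ each.
\end{proof}

\subsection{Lines of words}\label{sec_words}

A coloring of $\Z$ will give us a coloring of words, in which letters neither commute nor have inverses. In this subsection we show that both difficulties can be removed at an arbitrarily small cost.

Fix a finite set $\Theta$ of {\it types}. Let $W$ be the free monoid on the letters $(\theta,a)$ with $\theta\in\Theta$ and $a\in\Q\setminus\{0\}$; we read $(\theta,0)$ as the empty word. Let $\Gamma$ be the free group on the symbols $\langle\theta,a\rangle$ with $\theta\in\Theta$ and $a\in\Q$. A {\it typed line} is a triple $(\theta,a,t)\in\Theta\times\Q^2$, and its cost is $\kappa(t)$. We view it in three ways: as the element $y\mapsto(\theta,a+ty)$ of $W^F$, as the element $y\mapsto\langle\theta,a+ty\rangle$ of $\Gamma^F$, and as the line $X^{a+ty}$ in the coordinate $\theta$ of $P^\Theta$.

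Let $\A$ be the subgroup of $\Gamma^F$ generated by the typed lines. It contains all constant functions. Abelianizing $\Gamma$ gives a surjection $\ab:\A\to P^\Theta$. For $g\in\Gamma$, the function $g\one_y$ equals $g$ at $y$ and is trivial elsewhere. We write $[g,h]=ghg^{-1}h^{-1}$, take longer commutators to be left-normed, and denote the lower central series by $\gamma_j$.

\begin{Lemma}\label{lem_free}
The kernel of $\ab$ is $\gamma_2(\A)$. Moreover, each $\xi\in(I^K)^\Theta$ is the abelianization of some $g_\xi\in\Gamma$ such that $g_\xi\one_y\in\A$ for all $y\in F$.
\end{Lemma}

\begin{proof}
For a line $\lambda(y)=X^{b+ty}$, let $\tau_\lambda$ be the automorphism of $\Gamma^F$ that replaces $\langle\theta,a\rangle$ with $\langle\theta,a+b+ty\rangle$ in the coordinate $y$. It permutes the typed lines. Put $\partial_\lambda x=x^{-1}\tau_\lambda(x)$. On formal integer combinations of typed lines, this operation corresponds to multiplication by $\lambda-1$. Note that $\partial_\lambda x$ is trivial at $y$ if $x$ is trivial at $y$ or $\lambda(y)=1$.

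A formal combination of lines of one type is a Laurent polynomial in $A=X^{1/N}$ and $B=X^{y/N}$ for some $N$. If it vanishes as a function on $F$, then it vanishes under all substitutions $B=A^z$ with $z\in F$, and so it is a multiple of $\prod_{z\in F}(BA^{-z}-1)$. A monomial times this product is the class in $\A/\gamma_2(\A)$ of the element obtained from a typed line by applying all the operations $\partial_{BA^{-z}}$. That element is trivial at every point of $F$. This proves the first statement.

For the second one, it suffices to consider $\xi=X^a(X^b-1)^K$ in a single coordinate $\theta$, since such elements span $(I^K)^\Theta$. Apply the operations $\partial_{\lambda_z}$, with $\lambda_z$ as in \eqref{eq_point}, to the constant $\langle\theta,a\rangle$. The result is trivial outside $y$. Its value at $y$ has abelianization $\xi$ and does not depend on $y$, because $\lambda_z(y)=X^b$ for all $z$.
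\end{proof}

We now use the setting of the algebraic proof of van der Waerden's theorem \cite{BFHK}; the facts we need can be found in \cite[Chapters 1, 2, and 4]{HS}. The space $\beta W$ of ultrafilters on $W$ is a compact semigroup in which all right multiplications, as well as left multiplications by elements of $W$, are continuous. Every compact semigroup with continuous right multiplications has a minimal idempotent. If $e$ is a minimal idempotent of such a semigroup $T$, then $eTe$ is a group with identity $e$.

Let $E_\delta\subset(\beta W)^F$ be the closure of the set of products of typed lines of total cost less than $\delta$. Then $E_\delta E_{\delta'}\subset E_{\delta+\delta'}$. So $E=\bigcap_{\delta>0}E_\delta$ is a compact semigroup, and it contains the diagonal. Fix a minimal idempotent $e\in\beta W$. The idempotent $\e=(e,\dots,e)$ is minimal in $(\beta W)^F$ and hence in $E$. Thus $H=\e E\e$ is a subgroup of $(e\,\beta W e)^F$.

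Define a homomorphism $\varphi:\Gamma\to e\,\beta We$ by $\varphi\langle\theta,a\rangle=e(\theta,a)e$, apply it coordinatewise, and put
\[
L=\{x\in\A:\varphi(x)\in H\}.
\]
This subgroup contains all typed lines of cost zero, and hence all constants. Call $x\in\A$ {\it $\delta$-cheap} if it is a product, in any order, of elements of $L$ and of typed lines of total cost less than $\delta$. Inverses of these lines are not allowed. For such $x$, we have $\varphi(x)\in E_\delta$.

The next proof combines a shift argument, as in \cite[Appendix A]{Green}, with a commutator argument familiar from the theory of subdirect products \cite{BHMS}.

\begin{Lemma}\label{lem_cheap}
The group $L$ has the following properties.
\begin{enumerate}
\item[\rm(a)] $\gamma_K(\A)\subset L$.
\item[\rm(b)] Let $\omega$ be a fixed group word and $x\in\A$. If for every $\delta>0$ there are $\delta$-cheap elements $w_1,\dots,w_n$ with $x=\omega(w_1,\dots,w_n)$, then $x\in L$.
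\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Fix distinct $y,z\in F$ and a symbol $g=\langle\theta,a\rangle$. For $1\le i\le N$, let $\lambda_i$ be the typed line with values $\langle\theta,ia/N\rangle$ at $y$ and $\langle\theta,(i-1)a/N\rangle$ at $z$. The product $w=\lambda_N\cdots\lambda_1$ has cost $O(1/N)$. Since $\varphi\langle\theta,0\rangle=e$, we have $\varphi(w(y))=\varphi(g)\varphi(w(z))$. Multiply $w$ on the right by the constant $w(z)^{-1}$, apply $\varphi$, and take a cluster point $p\in E$ as $N\to\infty$. Then $h=\e p\e\in H$ satisfies $h(y)=\varphi(g)$ and $h(z)=e$. As $H$ is a group, such an $h$ exists for every $g\in\Gamma$.

Now let $g_1,\dots,g_K\in\Gamma$. Choose $h_i\in H$ that equals $\varphi(g_i)$ at $y$ and $e$ at the $i$-th point of $F\setminus\{y\}$. Then $[h_1,\dots,h_K]=\varphi([g_1,\dots,g_K]\one_y)$. Hence $\varphi$ maps $\gamma_K(\Gamma)^F$, which contains $\gamma_K(\A)$, into $H$.

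(b) A nilpotent group contains no free subsemigroup on two generators. So any two elements of a submonoid $T$ of such a group have a common left multiple in $T$, and $T^{-1}T$ is a group. Applying this to the free group modulo $\gamma_K$, we find positive words $\omega_1,\omega_2$ with $\omega_1\omega\equiv\omega_2$ modulo $\gamma_K$. By (a), it follows that for every $\delta>0$ there is a $w$ such that both $w$ and $wx$ are $\delta$-cheap. Let $p$ be a cluster point of $\varphi(w)$ as $\delta\to0$. By continuity of right multiplication, both $p$ and $p\varphi(x)$ lie in $E$. Hence both $\e p\e$ and $\e p\e\,\varphi(x)$ lie in $H$, and so does $\varphi(x)$.
\end{proof}

\begin{Lemma}\label{lem_key}
If $x\in\A$ and $\ab(x)$ vanishes modulo $\eta$, then $x\in L$.
\end{Lemma}

\begin{proof}
It is enough to prove that $\gamma_2(\A)\subset L$. Indeed, Lemmas~\ref{lem_ring}(d) and~\ref{lem_free} then give $x=w^{-1}w'$ with $\delta$-cheap $w,w'$ for every $\delta>0$, and Lemma~\ref{lem_cheap}(b) applies.

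We argue by downward induction, starting from Lemma~\ref{lem_cheap}(a). Assume that $j\ge2$ and $\gamma_{j+1}(\A)\subset L$. Since $\A/\gamma_2(\A)=P^\Theta$, the $j$-fold commutator induces a map
\[
\Phi:(P^\Theta)^j\to\gamma_j(\A)/(\gamma_j(\A)\cap L).
\]
It is additive in each variable, and its values generate the abelian group on the right. We show that $\Phi(u_1,\dots,u_j)=0$ in three stages.

First, suppose that all arguments except possibly $u_i$ lie in $P_0^\Theta$. Lift each of them, say $u_h$, to an element $c_h\in L$. If $u_i\in P_0^\Theta$ too, there is nothing to prove. By antisymmetry in the first two variables, we may assume that $i\ge2$. Put $c=[c_1,\dots,c_{i-1}]\in L$. Given $\delta$, Lemma~\ref{lem_ring}(c) allows us to replace $u_i$ with $\sum_\nu n_\nu\lambda_\nu$, where the typed lines $\lambda_\nu$, counted once each, have total cost less than $\delta$. The elements
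\[
w=\prod_\nu\lambda_\nu,\qquad w'=\prod_\nu c^{n_\nu}\lambda_\nu c^{-n_\nu}
\]
are $\delta$-cheap whatever the integers $n_\nu$ are, and $w^{-1}w'\equiv\prod_\nu[c,\lambda_\nu]^{n_\nu}$ modulo $\gamma_{i+1}(\A)$. So a fixed representative of $\Phi(u_1,\dots,u_j)$ equals $[w^{-1}w',c_{i+1},\dots,c_j]\,z$ for some $z\in L$. By Lemma~\ref{lem_cheap}(b), it lies in $L$.

Second, suppose that some $u_i$ lies in $P_1^\Theta$. By additivity, we may assume that $u_i=\xi\one_y$, and we lift it to $g_\xi\one_y$. The commutator of the lifts is then trivial outside $y$. Hence it does not change if every other lift is replaced with the constant function having the same value at $y$. This reduces the matter to the first stage.

Finally, we use induction on the number of arguments outside $P_0^\Theta$. Suppose that $u_h$ and $u_i$ are two of them. By Lemma~\ref{lem_ring}(b), there are $n\in\N$ and $u'\in P^\Theta$ such that both $nu_h$ and $u_i-nu'$ lie in $P_0^\Theta+P_1^\Theta$. The induction hypothesis and the second stage give
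\[
\Phi(\dots,u_h,\dots,u_i,\dots)=\Phi(\dots,u_h,\dots,nu',\dots)=\Phi(\dots,nu_h,\dots,u',\dots)=0.\qedhere
\]
\end{proof}

Only the following consequence will be used later.

\begin{Lemma}\label{lem_transfer}
For every finite coloring $\tilde c$ of $W$, there is a coloring $\hat c$ of $(I^K)^\Theta$ with the same set of colors and the following property. Let $u:F\to(I^K)^\Theta$ and typed lines $\lambda_1,\dots,\lambda_n$ be such that, modulo $\eta$, the function $u-\lambda_1-\dots-\lambda_n$ is an integer combination of typed lines of cost zero. Then for every $\delta>0$, there is a product $w\in W^F$ of $\lambda_1,\dots,\lambda_n$ and of further typed lines of total cost less than $\delta$, taken in some order, such that $\tilde c(w(y))=\hat c(u(y))$ for all $y\in F$.
\end{Lemma}

\begin{proof}
Fix the elements $g_\xi$ from Lemma~\ref{lem_free}, and let $\hat c(\xi)$ be the color whose class belongs to the ultrafilter $\varphi(g_\xi)$. The function $x(y)=g_{u(y)}$ lies in $\A$, and $\ab(x)=u$. By Lemma~\ref{lem_key}, we have $x=\lambda_1\cdots\lambda_nz$ with $z\in L$. Therefore,
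\[
\varphi(x)=\e\lambda_1\e\lambda_2\cdots\e\lambda_n\varphi(z).
\]
Since $\e,\varphi(z)\in E$, this point lies in the closure of the set of products described in the statement. The points of $(\beta W)^F$ whose $y$-th coordinate contains the class of the color $\hat c(u(y))$ for all $y$ form an open neighborhood of $\varphi(x)$. Any of our products lying in this neighborhood is as required.
\end{proof}

\section{Proof of Theorem~\ref{th_main}}\label{sec_main}

Given $r\ge2$, let $n$ be the least integer with $2^n\ge4r(r+1)$, and put
\[
B=2^{n+2},\qquad Q=2^nB^n=2^s,\qquad \alpha=\frac{\lfloor2^n/r\rfloor-1}{2^n}=\sum_{j=1}^n\varepsilon_j2^{-j},
\]
where $\varepsilon_j\in\{0,1\}$. We also put $\varepsilon_j=1$ for $n<j\le s$. Then
\begin{equation}\label{eq_digits}
\alpha>\frac1{r+1}+2^{1-n}\qquad\text{and}\qquad\sum_{j=1}^s\varepsilon_j2^{-j}<\alpha+2^{-n}\le\frac1r.
\end{equation}
In particular, $\varepsilon_1=0$. Our set of types is $\Theta=\{j\le n:\varepsilon_j=1\}$.

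For $\theta\in\Theta$, define a {\it zigzag} $g_\theta:\R\to\R$ by
\[
g_\theta(x)=2^{-\theta-1}\sgn(\sin2\pi x)\,\sin^2(\pi b_\theta x),\qquad\text{where }b_\theta=2^{n+1-\theta}B^{n-\theta}.
\]
Since $b_\theta$ is even, $g_\theta$ has antiperiod $\frac12$, and the last factor has a double zero wherever the sign changes. So both $g_\theta$ and $g_\theta'$ are Lipschitz. Let $\Lambda$ be a common Lipschitz constant for all these functions, and put $\delta=1/(2\Lambda B^4Q^2)$.

Let $m_i=1!\,2!\cdots i!$, and let the sequence $\theta(1),\theta(2),\dots$ run through $\Theta$ cyclically. The {\it zigzag coloring} $\chi$ of $\Z$ is given by
\[
f(x)=\sum_{i=1}^\infty g_{\theta(i)}\Big(\frac x{m_i}\Big),\qquad\chi(x)=\lfloor(r+1)f(x)\rfloor\bmod(r+1).
\]
The series converges because $g_\theta(0)=0$.

For $1\le j\le s$, we say that a rational $t$ has {\it level} $j$ if $tQ/2^{j-1}$ is an odd integer. This depends only on $t$ modulo $1$, and implies that $y\mapsto g_\theta(a+ty)$ has antiperiod $Q/2^j$ for all $\theta$ and $a$. We call $t$ {\it free} if it has a level $j$ with $\varepsilon_j=0$. Put $\kappa_0(t)=0$ if $t$ is free, and $\kappa_0(t)=\|t\|^2$ otherwise.

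An integer $d$ is {\it admissible} if there are rationals $t_1,t_2,\dots$, almost all zero, and for each $\theta\in\Theta$ an index $i_\theta$ with $\theta(i_\theta)=\theta$, such that
\begin{equation}\label{eq_adm}
t_{i_\theta}\equiv\frac{2^{\theta-1}}Q\pmod1,\qquad\sum_{i\notin\{i_\theta:\,\theta\in\Theta\}}\kappa_0(t_i)<\delta,\qquad\sum_{i=1}^\infty\Big\|\frac d{m_i}-t_i\Big\|<\delta.
\end{equation}
We put $S=\{|d|:d\text{ is admissible}\}$.

\begin{Proposition}\label{prop_upper}
If $d$ is admissible and $x\in\Z$, then $\chi$ is not constant on $x,x+d,\dots,x+BQd$.
\end{Proposition}

\begin{Proposition}\label{prop_lower}
For every $k\in\N$ and all $r$-colorings $c_0,\dots,c_{l-1}$ of $\Z$, there is an admissible $d$ such that each $c_p$ has a monochromatic $k$-term arithmetic progression with difference $d$.
\end{Proposition}

These two statements imply the theorem. The first one shows that $0\notin S$ and gives (i) with $k_0=BQ+1$. To get (ii) from the second one, replace each coloring $c$ of $\N$ with the coloring $x\mapsto\lim_zc(x+z)$ of $\Z$, where the limit is along a nonprincipal ultrafilter on $\N$. Every finite set that is monochromatic in the new coloring has a translate that is monochromatic in the old one.

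\subsection{Proof of Proposition~\ref{prop_upper}}

Suppose that the progression is monochromatic. Then for some real $c$, the function $v(y)=f(x+yd)-c$ satisfies
\begin{equation}\label{eq_layer}
\|v(y)\|\le\frac1{2(r+1)}\qquad\text{for }y=0,\dots,BQ.
\end{equation}

Put $a_i=x/m_i$. Let $J$ consist of the indices $i_\theta$ and of all $i$ for which $t_i$ is free. In the series for $f(x+yd)$, replace each $d/m_i$ with $t_i$. By \eqref{eq_adm}, this changes the sum by at most $\Lambda y\delta$. For $i\notin J$, we reduce $t_i$ modulo $1$ to $[-\frac12,\frac12]$ and replace $g_{\theta(i)}(a_i+t_iy)$ with its linear Taylor polynomial at $y=0$. This changes the sum by at most $\Lambda y^2\delta$. Hence there are reals $c',b$ such that
\begin{equation}\label{eq_expand}
\Big|v(y)-c'-by-\sum_{i\in J}g_{\theta(i)}(a_i+t_iy)\Big|\le B^{-2}\qquad\text{for }y=0,\dots,BQ.
\end{equation}

\vspace{2mm}
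{\noindent\bf Step 1:} {\it there is an integer $h$ with $|bQ-h|<1/B$.}
\vspace{2mm}

The sum over $J$ has period $Q$. Taking $y=0,Q,\dots,BQ$ in \eqref{eq_layer} and \eqref{eq_expand}, we get a real progression with $B+1$ terms and difference $bQ$, all of whose terms have representatives in $[-\frac15,\frac15]$ modulo $1$. The differences between consecutive representatives are congruent modulo $1$ and lie in $[-\frac25,\frac25]$, so they are equal. Thus $B\|bQ\|\le\frac25$.

\vspace{2mm}
{\noindent\bf Step 2:} {\it there is an integer $0\le y_0<B^n$ such that for all $\theta\in\Theta$ and $y\equiv y_0\pmod{B^n}$,}
\begin{equation}\label{eq_tuned}
\Big\|2^\theta g_\theta(a_{i_\theta}+t_{i_\theta}y)-\frac{h+1}2\Big\|<\frac1B.
\end{equation}

This is where the separation of scales is used. Since $b_\theta t_{i_\theta}\equiv B^{-\theta}\pmod1$, we have
\[
2^\theta g_\theta(a_{i_\theta}+t_{i_\theta}y)=\pm\tfrac12\sin^2\big(\pi\psi_\theta(y)\big),\qquad\text{where }\psi_\theta(y)=b_\theta a_{i_\theta}+y/B^\theta.
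\]
Modulo $1$, the phase $\psi_\theta(y)$ depends only on the lowest $\theta$ digits of $y$ in base $B$, and the highest of these moves it in steps of $1/B$. Choosing the digits of $y_0$ from the lowest one upwards, we can therefore ensure that $\|\psi_\theta(y_0)-\frac{h+1}2\|\le\frac1{2B}$ for all $\theta$. Then $\frac12\sin^2(\pi\psi_\theta(y_0))$ is within $\frac\pi{4B}$ of $\frac12$ if $h$ is even, and of $0$ if $h$ is odd. This gives \eqref{eq_tuned}.

\vspace{2mm}
{\noindent\bf Step 3:} {\it the inequalities \eqref{eq_layer} cannot all hold.}
\vspace{2mm}

For $0\le j\le n$ and $0\le y<Q/2^j$ with $y\equiv y_0\pmod{B^n}$, put
\[
w_j(y)=\sum_{0\le q<2^j}v(y+qQ/2^j),
\]
and let $\rho_j$ be the maximum of $\|w_j(y)\|$ over these $y$. For $j\ge1$, we have $w_j(y)=w_{j-1}(y)+w_{j-1}(y+Q/2^j)$, and so $\rho_j\le2\rho_{j-1}$.

For $j\in\Theta$ this can be improved. Substitute \eqref{eq_expand} into
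\[
w_{j-1}(y)-w_{j-1}(y+Q/2^j)=\sum_{0\le q<2^j}(-1)^qv(y+qQ/2^j).
\]
The alternating sum kills constants, as well as functions with antiperiod $Q/2^{j'}$ for $j'\ne j$. The only $i\in J$ for which $t_i$ has level $j$ is $i_j$, and it contributes $2^jg_j(a_{i_j}+t_{i_j}y)$. The linear term contributes $-bQ/2$, and the errors contribute at most $2^nB^{-2}<1/B$. By Steps 1 and 2, the whole sum is within $3/B<2^{-n}$ of $\frac12$ modulo $1$.

So, if $z,z'\in[-\rho_{j-1},\rho_{j-1}]$ represent $w_{j-1}(y)$ and $w_{j-1}(y+Q/2^j)$ modulo $1$, then $|z-z'|\ge\frac12-2^{-n}$. Since $|z+z'|=2\max\{|z|,|z'|\}-|z-z'|$, we conclude that
\[
\rho_j\le2\rho_{j-1}-\frac{\varepsilon_j}2+2^{-n}\qquad\text{for all }j=1,\dots,n.
\]
Dividing by $2^j$, summing over $j$, and using \eqref{eq_layer} and \eqref{eq_digits}, we get
\[
0\le2^{-n}\rho_n\le\frac1{2(r+1)}-\frac\alpha2+2^{-n}<0.
\]
This contradiction proves Proposition~\ref{prop_upper}.

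\subsection{Proof of Proposition~\ref{prop_lower}}

Fix a power of two $M=2^{e_0}\ge\max\{l,Q\}$. We apply Sections~\ref{sec_ring} and~\ref{sec_words} with
\[
K=Mk,\qquad\kappa(t)=\kappa_0(Mt)\le M^2\|t\|^2.
\]
For $0\le p<l$, put $F_p=\{p,p+M,\dots,p+(k-1)M\}\subset F$. We shall find a progression indexed by $F$ whose part indexed by $F_p$ is monochromatic in $c_p$.

\vspace{2mm}
{\noindent\bf Step 1:} {\it reduction to words.}
\vspace{2mm}

For each $\theta\in\Theta$, fix a nonprincipal ultrafilter $\mathcal U_\theta$ on $\N$ containing $\{i:\theta(i)=\theta\}$. Define $r$-colorings $\tilde c_p$ of $W$ by
\begin{equation}\label{eq_words}
\tilde c_p\big((\theta_1,a_1)\cdots(\theta_h,a_h)\big)=\lim_{j_1\to\mathcal U_{\theta_1}}\cdots\lim_{j_h\to\mathcal U_{\theta_h}}c_p(a_1m_{j_1}+\dots+a_hm_{j_h}).
\end{equation}
The argument of $c_p$ is an integer when the indices are large. The formula remains valid if some $a_\nu$ are zero, since the corresponding limits have no effect.

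\begin{Claim}\label{cl_words}
There is a product $w\in W^F$ of typed lines such that $\tilde c_p\circ w$ is constant on $F_p$ for each $p$, and the following holds. For each $\theta\in\Theta$, one distinguished factor has type $\theta$ and a slope $t$ with $Mt\equiv2^{\theta-1}/Q\pmod1$. The remaining factors have total cost less than $\delta$.
\end{Claim}

Let us deduce the proposition from this claim. Let $(\theta_\nu,a_\nu,\tau_\nu)$, $\nu=1,\dots,h$, be the factors of $w$ in their order. By \eqref{eq_words}, there are indices $j_1<\dots<j_h$, with $j_1$ arbitrarily large and $\theta(j_\nu)=\theta_\nu$, such that
\[
c_p\Big(\sum_\nu(a_\nu+\tau_\nu y)m_{j_\nu}\Big)=\tilde c_p(w(y))\qquad\text{for all }p\text{ and all }y\in F.
\]
So each $c_p$ has a monochromatic $k$-term progression with difference $d=M\sum_\nu\tau_\nu m_{j_\nu}$.

Put $t_{j_\nu}=M\tau_\nu$, and $t_i=0$ for all other $i$. The first two conditions in \eqref{eq_adm} hold by the claim. If $j_1$ is large, then $\tau_\nu m_{j_\nu}/m_i$ is an integer for all $i<j_\nu$, and hence
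\[
\sum_i\Big\|\frac d{m_i}-t_i\Big\|\le M\sum_\nu|\tau_\nu|\sum_{i>j_\nu}\frac{m_{j_\nu}}{m_i}<\delta.
\]
Thus $d$ is admissible. It remains to prove Claim~\ref{cl_words}.

\vspace{2mm}
{\noindent\bf Step 2:} {\it a solution with rational coefficients.}
\vspace{2mm}

Let $D'$ be the odd part of $D$, and choose $o\in\N$ with $oD'\equiv1\pmod Q$. Put $Z=X^{D'/(MQ)}$. The order of $\bar Z$ is $MQD/D'=2^{e_1}$, where $e_1>e_0$. For an integer $q$, the line $y\mapsto Z^{qy}$ has cost $\kappa_0(qD'/Q)$. This cost is zero if
\begin{equation}\label{eq_freq}
q\equiv0\pmod Q,\qquad\text{or}\qquad q\equiv2^{j-1}\pmod{2^j}\ \text{ for some $j$ with }\varepsilon_j=0.
\end{equation}
Let $T$ be the set of all $0\le q<2^{e_1}$ satisfying \eqref{eq_freq}. The distinguished line $\lambda_\theta$ of type $\theta$ will be $y\mapsto Z^{2^{\theta-1}oy}$, whose slope is as required. Define $\sigma=(\sigma_\theta)_{\theta\in\Theta}$ by
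\[
\sigma_\theta(y)=\big(Z^{2^{\theta-1}oy}-1\big)-2^{\theta-1}\big(Z^{oy}-1\big)\in I^2,\qquad y\in\Z.
\]
Since $o$ is odd and $\varepsilon_1=0$, the restriction of $\sigma$ to $F$ differs from $\sum_\theta\lambda_\theta$ by an integer combination of typed lines of cost zero.

Let $U$ be the subspace of $\Q[\bar Z]$ consisting of the elements whose coefficients sum to zero. By the Chinese remainder theorem, $U=U_1\oplus\dots\oplus U_{e_1}$, where $U_e$ is the cyclotomic field on which $\bar Z$ acts as a primitive root of unity of order $2^e$. Put $V=U^\Theta$ and $V_e=U_e^\Theta$. The function $\bar\sigma$ takes values in $V$, and its component $\bar\sigma^{(e)}$ in $V_e$ has period $2^e$.

\begin{Claim}\label{cl_rational}
For all $r$-colorings $c'_0,\dots,c'_{l-1}$ of $V$, there are vectors $\xi_q\in V$, $q\in T$, such that the function
\[
v(y)=\bar\sigma(y)+\sum_{q\in T}\xi_q\bar Z^{qy}
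\]
is monochromatic in $c'_p$ on $p+M\Z$ for each $p$.
\end{Claim}

\begin{proof}
Fix an ergodic density on each $V_e$. We define $r$-colorings $c_{p,e}$ of $V_1\oplus\dots\oplus V_e$ for $e=e_1,\dots,e_0$. Put $c_{p,e_1}=c'_p$, and let $c_{p,e-1}(z)$ be a color that $c_{p,e}(z,\cdot)$ takes on a subset of $V_e$ of density at least $1/r$.

We choose the components of the vectors $\xi_q$ for $e=1,2,\dots$ in turn. Whatever the choice, the component $v_e$ of $v$ has period $2^e$. For $e\le e_0$, we take these components to be zero. Then $(v_1,\dots,v_{e_0})$ is constant on $p+M\Z$; let $\gamma_p$ be its color in $c_{p,e_0}$.

Let $e>e_0$, and assume that $(v_1,\dots,v_{e-1})$ has the color $\gamma_p$ in $c_{p,e-1}$ on $p+M\Z$ for each $p$. For $y\in p+M\Z$ with $0\le p<l$, put
\[
A_y=\big\{z\in V_e:c_{p,e}\big(v_1(y),\dots,v_{e-1}(y),\bar\sigma^{(e)}(y)+z\big)=\gamma_p\big\},
\]
and put $A_y=V_e$ for all other $y$. These sets depend only on $y$ modulo $2^e$ and have density at least $1/r$.

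By \eqref{eq_digits}, we may apply Lemma~\ref{lem_tree} on each coset of the subgroup of order $Q$ in $\Z/2^e\Z$. We obtain a function $u$ on $\Z/2^e\Z$ with $u(y)\in A_y$ for all $y$. It is the sum of a function with period $2^e/Q$ and of functions with antiperiods $2^{e-j}$, where $\varepsilon_j=0$. Fourier inversion over the field $U_e$ gives $u(y)=\sum_{0\le q<2^e}\xi_{q,e}\bar Z^{qy}$ with $\xi_{q,e}\in V_e$. The summand with period $2^e/Q$ involves only $q\equiv0\pmod Q$, and the one with antiperiod $2^{e-j}$ involves only $q\equiv2^{j-1}\pmod{2^j}$. So only frequencies from $T$ occur, and we can take $v_e=\bar\sigma^{(e)}+u$. This completes the induction step, and the case $e=e_1$ is the claim.
\end{proof}

\vspace{2mm}
{\noindent\bf Step 3:} {\it rounding.}
\vspace{2mm}

Let $N$ be a sufficiently divisible multiple of $2^{e_1}$, and let $Y=X^{D/N}$. Then $Z$ is a power of $Y$. Also, by Lemma~\ref{lem_ring}(a), we have $\bar\sigma_\theta(y)\in(\bar Y-1)^K\Z[\bar Y]$ for all $\theta\in\Theta$ and $y\in F$.

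Multiplication by $\bar Y-1$ is invertible on the elements of $\Q[\bar Y]$ whose coefficients sum to zero. So each $\xi\in U$ has a unique representation $\xi=(\bar Y-1)^K\sum_{0\le i<N}z_i\bar Y^i$ with $\sum z_i=0$. Put
\[
\xi^\flat=(Y-1)^K\sum_{0\le i<N}\lfloor z_i\rfloor Y^i\in I^K,
\]
and extend this operation to $V$ coordinatewise.

Apply Lemma~\ref{lem_transfer} to the product coloring $(\tilde c_0,\dots,\tilde c_{l-1})$. It gives $r$-colorings $\hat c_0,\dots,\hat c_{l-1}$ of $(I^K)^\Theta$. Next, apply Claim~\ref{cl_rational} to the colorings $c'_p(\xi)=\hat c_p(\xi^\flat)$, and put $u(y)=v(y)^\flat$ for $y\in F$. Then $\hat c_p\circ u$ is constant on $F_p$. Consider the rounding error
\[
\Delta(y)=u(y)-\sigma(y)-\sum_{q\in T}\xi_q^\flat Z^{qy},\qquad y\in F.
\]
Each coordinate of $\bar\Delta(y)$ lies in $(\bar Y-1)^K\Z[\bar Y]$. On the other hand,
\[
\bar\Delta(y)=\big(\overline{v(y)^\flat}-v(y)\big)-\sum_{q\in T}\big(\overline{\xi_q^\flat}-\xi_q\big)\bar Z^{qy},
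\]
so each coordinate also equals $(\bar Y-1)^K$ times an element of $\Q[\bar Y]$ with coefficients at most $|T|+1$ in absolute value. Apply Lemma~\ref{lem_positive} for every $\theta\in\Theta$ and $y\in F$. We find that, modulo $\eta$, the function $\Delta$ is an element of $P_0^\Theta$ plus a sum of typed lines of total cost $O(|\Theta||T|/N)$. Neither $T$ nor the implied constant depends on $N$, so we may assume that this cost is less than $\delta/2$.

Thus, modulo $\eta$ and typed lines of cost zero, $u$ is the sum of the distinguished lines $\lambda_\theta$ and of typed lines of total cost less than $\delta/2$. Lemma~\ref{lem_transfer}, applied with $\delta/2$, now gives the product required in Claim~\ref{cl_words}. This proves Proposition~\ref{prop_lower}, and with it Theorem~\ref{th_main}.

\section{Corollaries}\label{sec_cor}

\subsection{Proof of Corollary~\ref{cor1}}

The set $S$ from Theorem~\ref{th_main} is not $(r+1)$-large by (i). It is $r$-large by (ii), applied to a single coloring.

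\subsection{Proof of Corollary~\ref{cor2}}

Take the same set $S$, and suppose that $S=S_1\cup\dots\cup S_l$, where no part is $r$-large. Then there are an integer $k$ and $r$-colorings $c_1,\dots,c_l$ such that $c_p$ has no monochromatic $k$-term progression with difference in $S_p$. The difference $d\in S$ that (ii) provides for these colorings belongs to none of the parts, which is impossible.

\section{Concluding remarks}\label{sec_concl}

Our construction gives $k_0=2^{O(\log^2r)}$. We do not know whether $k_0$ can be chosen independently of $r$, or even equal to $3$. The value $k_0=2$ would be of particular interest. Since $2$-large sets meet all Bohr neighborhoods of zero \cite{Alw2}, it would separate Bohr recurrence from topological recurrence, which is the subject of Katznelson's question.

The proof of Proposition~\ref{prop_lower} uses ultrafilters and gives no explicit bound. How long must an interval be so that each of its $r$-colorings has a monochromatic $k$-term progression with difference in $S$?

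Alweiss and Farhangi \cite{AF} showed that a $2$-large set can be a union of two sets that are not $2$-large. The sets constructed here have the opposite behavior, and we do not know whether their phenomenon occurs for every $r\ge3$.

Lastly, the number of colors enters Proposition~\ref{prop_lower} only through the density $1/r$ in Lemma~\ref{lem_tree}. This suggests a density version. Given $0<\alpha<\alpha'<1$, is there a set $S$ such that every set of upper density at least $\alpha'$ contains arbitrarily long progressions with difference in $S$, while some set of upper density at least $\alpha$ does not?

\end{document}
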